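# Adiabatic evolution of shape resonances in every dimension and for all times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hitrik, Mantile and Sjöstrand justified the adiabatic expansion of a shape resonance in dimension one, on time intervals of length $\varepsilon^{-N}$. We justify it in every dimension, uniformly on $[0,\infty)$, for square-integrable solutions, and we also describe the emitted wave. For analytic or Gevrey time dependence the error is exponentially small, and $\varepsilon$ need only be polynomially small in $h$. Two lower bounds show where the result is sharp.

## 1. Introduction

Let $P(t)=-h^2\Delta+V_t$ on $\mathbb R^n$ have a potential well in an island, with a simple shape resonance $\lambda_0(t)$ and spectral gap $\delta$. With $D_t=-i\partial_t$, we study
$$(\varepsilon D_t+P(t))u=0. \tag{1}$$

### 1.1 Known results

The strongest result I know is that of Hitrik, Mantile and Sjöstrand [HMS, Theorem 1.6]. It assumes $n=1$, $\varepsilon\ge e^{-C/h}$ and a time interval $I$ of length at most $\varepsilon^{-N_0}$. It shows that the order-$N$ adiabatic expansion approximates an exact solution, in a Helffer–Sjöstrand space, with error
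$$O_N(1)\,(\sup I)\,\varepsilon^N\Theta^{2N+1}.$$
Here $\Theta\ge\delta^{-2}$ is an auxiliary parameter and $\varepsilon\Theta^2\ll1$ is required. The case $n\ge2$ is left there for future work.

In any dimension, Abou Salem–Fröhlich [AF] and Elgart–Hagedorn [EH] prove first-order adiabatic theorems for times short compared with the lifetime. Perelman [P] treats a lifetime comparable to the adiabatic scale. Faraj–Mantile–Nier [FMN] treat a one-dimensional operator modified by artificial interface conditions.

### 1.2 Setting

Let $I=[0,t_+]$ or $[0,\infty)$, and let $t\mapsto V_t\in L^\infty(\mathbb R^n;\mathbb R)$ be smooth. Fix $R_0\ge1$, $0<E_-<E_+$ and $0<b\le\min(1/5,E_-/4)$. The potential may depend on $h$ and $\varepsilon$, provided the following hold uniformly.

**(H1)** The $V_t$ form a bounded set in $C_b^\infty(\mathbb R^n)$. For $|x|\ge R_0$ they equal a fixed function $V_{\rm ext}$. This function extends holomorphically to $\{|\Re x|>R_0,\ |\Im x|<|\Re x|/R_0\}$ and tends to $0$ at infinity there.

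**(H2)** There are open sets $M_t\subset B(0,R_0)$ and a continuous $\mu:I\to[E_-,E_+]$ such that $\mu(t)$ is a simple eigenvalue of the Dirichlet realization $P_D(t)$ on $M_t$. Its distance to the rest of the spectrum is at least $\delta(h)\ge e^{-o(1)/h}$.

**(H3)** $V_t\ge\mu(t)+2b$ within distance $5b$ of $\partial M_t$.

**(H4)** For each $R$ there is $T_R$ with the following property. Every trajectory of $\xi^2+V_t$ that has energy in $[\mu(t)-b,\mu(t)+b]$ and starts in $B(0,R)\setminus M_t$ lies outside $B(0,R)$ after time $T_R$.

The hypotheses of [HMS], read in any dimension and with the gap measured from the eigenvalue as in their proof, imply these. They assume that the potential and energy range over a compact set of wells in islands with non-trapping sea, and they place $\partial M_t$ at a fixed small Agmon distance from the sea. Compactness gives (H3). For (H4), one large $R$ suffices, because $|x|^2$ is uniformly convex along trajectories far out. A sequence of counterexamples would then converge to a trapped trajectory in the sea.

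Put
$$\gamma=\min(\delta/2,h).$$
Fix $\chi_0\in C_c^\infty(B(0,2);[0,1])$ equal to $1$ on $B(0,1)$, and set
$$H=-h^2\Delta+V_\infty,\qquad V_\infty=(1-\chi_0(x/R_1))V_{\rm ext},\qquad W(t)=V_t-V_\infty .$$
Take $R_1\ge R_0+2$ so large that $|V_\infty|+|x\cdot\nabla V_\infty|\le E_-/8$. Then $(|x|^2)''\ge E_-$ along trajectories of $H$ with energy at least $E_-/4$, so $H$ is non-trapping at these energies.

Fix any sufficiently large ball $B=B(0,R_B)$, and $\chi\in C_c^\infty(B;[0,1])$ equal to $1$ near $\overline{B(0,2R_1)}$. Let $P_\theta(t)$ be the operator complex scaled outside $B$ (see §2). It is symmetric for a bilinear form $\langle\cdot,\cdot\rangle$. By Lemma 6 it has a simple eigenvalue $\lambda_0(t)$ near $\mu(t)$, with Riesz projection $\Pi=\langle\cdot,\nu_0\rangle\nu_0$ and $\nu_0(t)$ smooth. With $S=(P_\theta-\lambda_0)^{-1}(1-\Pi)$, the recursion of [HMS] reads
$$\lambda_j=\langle D_t\nu_{j-1},\nu_0\rangle,\qquad \nu_j=S\Big(-D_t\nu_{j-1}+\sum_{l=1}^{j-1}\lambda_l\nu_{j-l}\Big). \tag{2}$$
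Define
$$\nu^{(N)}=\sum_{j=0}^N\varepsilon^j\nu_j,\quad \lambda^{(N)}=\sum_{j=0}^N\varepsilon^j\lambda_j,\quad a(t)=e^{-\frac i\varepsilon\int_0^t\lambda^{(N)}},\quad u^{(N)}=a\,\nu^{(N)}.$$

### 1.3 Results

**Theorem 1.** Let $n\ge1$ and assume (H1)–(H4). There are $c_0,C_0,C_1,h_0>0$, independent of $h,\varepsilon,N,\rho$ and $I$, with the following property. Suppose $h\le h_0$, $\varepsilon>0$, $N\ge1$ and $\rho>0$ satisfy
$$\sup_{t\in I}\sum_{j=1}^{3N+3}\frac{\rho^j}{j!}\|\partial_t^jV_t\|_\infty\le c_0\gamma,\qquad \kappa:=\frac{C_0N\varepsilon}{\gamma\rho}\le\frac12. \tag{3}$$
Put
$$\eta=\max\{\kappa^{N+1},\exp(-e^{c_0/h})\},\qquad \mathrm{Err}(t)=\frac{C_1\eta}{h^2}\Big(\frac{|\ln\eta|}h+\min\Big\{\frac t\varepsilon,e^{C_1/h}\Big\}\Big).$$
Then there is $y_0\in L^2$ with $\|y_0\|\le e^{-c_0/h}$ such that the solution of (1) with $u(0)=\chi\nu^{(N)}(0)+y_0$ satisfies, whenever $\mathrm{Err}(t)\le1$,
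$$\|u(t)-u^{(N)}(t)\|_{L^2(B)}\le \mathrm{Err}(t), \tag{4}$$
$$\Big\|u(t)-\chi u^{(N)}(t)-e^{-itH/\varepsilon}y_0+\frac i\varepsilon\int_0^te^{-i(t-s)H/\varepsilon}[H,\chi]u^{(N)}(s)\,ds\Big\|_{L^2(\mathbb R^n)}\le \mathrm{Err}(t). \tag{5}$$
If $\eta\le e^{-C_1/h}$, then also
$$|a(t)|\le C_1\exp(-e^{-C_1/h}\,t/\varepsilon),\qquad t\in I. \tag{6}$$

Note that $\mathrm{Err}(t)\le e^{2C_1/h}\eta$ for every $t$.

**Corollary 2 (the regime of [HMS]).** Suppose each $\partial_t^jV$ is bounded and $\ln(1/\varepsilon)\asymp1/h$. There is $N_0$ such that, for each $N>N_0$ and small $h$, (4) and (5) hold with error $\varepsilon^{N-N_0}$ for all $t\in I$. This includes $I=[0,\infty)$.

**Corollary 3 (analytic and Gevrey dependence).** Suppose $\|\partial_t^jV_t\|_\infty\le C^jj!^s$ for all $j\ge1$ and some $s\ge1$. There is $c>0$ such that the following holds if $\varepsilon\le c\min(h\gamma^2,h^s\gamma)$. For a suitable $N$, (4) and (5) hold for all $t\in I$ with error
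$$\exp\Big(-c\min\big\{\gamma^2/\varepsilon,\ (\gamma/\varepsilon)^{1/s},\ e^{c_0/h}\big\}\Big).$$
Moreover, the solution starting from the truncated resonant state $1_B\nu_0(0)$ satisfies
$$\sup_{t\in I}\|u(t)-a(t)\nu_0(t)\|_{L^2(B)}=O(\varepsilon/\gamma^2+e^{-c/h}). \tag{7}$$

**Proposition 4 (sharpness).**

(a) If $V$ is independent of $t\in[0,\infty)$, every solution with $\|u(0)\|\le3$ satisfies $\sup_t\|u-u^{(N)}\|_{L^2(B)}\ge\exp(-e^{C/h})$. So the doubly exponential term in $\eta$ cannot be removed.

(b) For each $s\ge1$ there is $A$ such that, whenever $\varepsilon\ge Ah^{1+s}$, some family satisfying (H1)–(H4) with $\delta=h$ and $\|\partial_t^jV\|_\infty\le j!^s$ $(j\ge1)$ makes the left side of (7) at least $1-o(1)$, whatever the scalar function $a$. So for $s\ge2$ and $\delta\asymp h$, the range of $\varepsilon$ in Corollary 3 is optimal up to a constant.

Compared with [HMS], the following is new.

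- The dimension is arbitrary.
- The time interval may be infinite, and $\varepsilon$ has no lower bound.
- The expansion parameter is $\varepsilon/\gamma^2$. For the usual gap $\delta\asymp h$, the condition $\varepsilon\ll h^4$ becomes $\varepsilon\ll h^2$.
- The constants are independent of $N$, which gives exponential accuracy.

The norm also differs. We estimate square-integrable solutions in the physical $L^2$ norm, locally in (4) and globally in (5), and claim no estimate in the Helffer–Sjöstrand norm. As explained in [HMS, §1.3], that space is an auxiliary choice, required to restrict to $L^2$ near the island.

**Method.** We never propagate with a non-self-adjoint operator. We show that $u^{(N)}$ has its time frequencies in a compact interval of positive energies. There the scaled and unscaled resolvents of $H$ agree on $B$. This turns $u^{(N)}$ into an approximate $L^2$ solution with error proportional to $\int|a|$. A space-time Carleman estimate then shows that this integral converges. For time-independent operators, combining an energy cutoff with complex deformation goes back to Hunziker [Hu2].

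Below, $\|\cdot\|$ is the $L^2$ norm, $h$ is small, and $C,c$ denote constants independent of $h,\varepsilon,N,\rho,t$ and $I$.

## 2. Resolvent estimates

Let $g$ be smooth and nondecreasing, zero exactly on $[0,R_B]$, and equal to $1$ near infinity. We use the contour $x\mapsto x+i\theta g(|x|)x$. Its Jacobian is $1+i\theta\mathsf A(x)$, with $\mathsf A$ symmetric and $\mathsf A\ge g$. Fix $0<\theta\le1/(2R_0)$ with $\theta\|\mathsf A\|\le1/10$.

For a bounded real $V$ equal to $V_{\rm ext}$ outside $B(0,2R_1)$, set
$$P_\theta=-h^2\big((1+i\theta\mathsf A)^{-1}\nabla\big)^2+V(x+i\theta gx).$$
It equals $P$ in $B$ and is symmetric for $\langle u,v\rangle=\int uv\det(1+i\theta\mathsf A)\,dx$.

We use two standard facts [Hu1, S]. For $z$ near $(0,\infty)$, the operator $P_\theta-z:H^2\to L^2$ is Fredholm of index zero, and the eigenvalues there are the resonances. If also $\Im z>0$, then
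$$1_B(P_\theta-z)^{-1}1_B=1_B(P-z)^{-1}1_B. \tag{8}$$

Diagonalize $\mathsf A$ and apply Cauchy's estimates to $V_{\rm ext}$. For $R_B$ large and $|x|\ge R_B$, the principal symbol then satisfies
$$\Re p_\theta\le|\xi|^2+E_-/8,\qquad \Im p_\theta\le-\theta g\,(|\xi|^2-E_-/8).$$
Hence for $E\ge E_-/2$ the set $\mathcal C=\{p_\theta=E\}$ equals $\{p=E,\ |x|\le R_B\}$, where $p=\xi^2+V$. Also $\Im p_\theta\le0$ near $\mathcal C$, and $|p_\theta-E|\ge c\langle\xi\rangle^2$ outside any neighbourhood of $\mathcal C$.

The next two lemmas use known methods [B1, HS, NSZ]. We include proofs because we need uniformity. For defect measures and the sharp Gårding inequality, see [Z].

**Lemma 5.** Consider pairs $(V,E)$ with $V$ as above and bounded in $C_b^\infty$, and $E\in[E_-/2,2E_+]$. Suppose all trajectories with energy in $[E-b,E+b]$ escape uniformly, in the sense of (H4). Then $\|(P_\theta-z)^{-1}\|\le C/h$ for $|z-E|\le h$, uniformly.

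*Proof.* Otherwise, by the Fredholm property, there is a sequence with $h\to0$, $\|u\|=1$ and $(P_\theta-z)u=o(h)$. Pass to a subsequence along which $V$ converges in $C_b^\infty$, $E$ converges, and $u$ has a defect measure $\mathfrak m$. The limiting potential is non-trapping near the limiting energy. By ellipticity, $\mathfrak m$ is a probability measure on the limiting set $\mathcal C$.

Let $q$ be real and supported near $\mathcal C$, and let $Q=\operatorname{Op}_h(q)$. Then
$$o(h)=\Im\big((P_\theta-z)Qu\,|\,Qu\big)+\Im\big([Q,P_\theta]u\,|\,Qu\big).$$
By the sharp Gårding inequality, the first term is at most $Ch\|Qu\|^2+o(h)$, with $C$ independent of $q$. Since $g$ is flat at $R_B$, the Hamilton fields of $p_\theta$ and $p$ agree on $\mathcal C$. Therefore
$$\int(qH_pq+Cq^2)\,d\mathfrak m\ge0.$$
Take $f\in C_c^\infty$ equal to $1$ on $\mathcal C$ and supported at non-trapping energies. Then $G=-\int_0^\infty f\circ e^{sH_p}\,ds$ is smooth and $H_pG=f$. Choosing $q=e^{-(C+1)G}$ near $\mathcal C$ makes the integral negative, a contradiction. ∎

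Fix $t$. Let $d$ be the signed distance to $\partial M_t$ (negative inside) divided by $b$. Put
$$\sigma=b^{3/2}/2,\qquad \phi=\sigma\min(1,d_+),\qquad \|u\|_\phi=\|e^{\phi/h}u\|.$$

**Lemma 6.** In $|z-\mu|\le\gamma$, the operator $P_\theta$ has exactly one eigenvalue $\lambda_0$, and it is algebraically simple. On the circle $|z-\mu|=\gamma$,
$$\|(P_\theta-z)^{-1}f\|_\phi\le C\gamma^{-1}\|f\|_\phi. \tag{9}$$
Moreover $\Pi=\langle\cdot,\nu_0\rangle\nu_0$, with $\|\nu_0\|_\phi\le C$ and $\nu_0=\pm e_D+O(h)$ in $L^2$. Here $e_D$ is the real normalized Dirichlet eigenfunction, extended by zero.

*Proof.* Let $|z-\mu|\le\gamma$ and $(P_\theta-z)u=f$. Let $\zeta$ be a cutoff equal to $1$ on $\{|d|\le4\}$ and supported in $\{|d|<5\}$. Let $\varphi$ be Lipschitz with $|\nabla\varphi|^2\le b/4$. Pairing the equation with $\zeta^2e^{2\varphi/h}u$ and using (H3) gives the Agmon estimate
$$\big\|e^{\varphi/h}(|u|+|h\nabla u|)\big\|_{L^2(|d|\le4)}\le C\|e^{\varphi/h}f\|+Ch\|e^{\varphi/h}u\|_{L^2(4\le|d|\le5)}. \tag{10}$$
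Take $\chi_1$ equal to $1$ on $\{d\le-2\}$ and supported in $\{d<-1\}$. With $\varphi=\sigma\min(1,(4-|d|)_+)$, (10) yields
$$\|[P,\chi_1]u\|\le Ch(\|f\|+e^{-\sigma/h}\|u\|).$$
The same argument gives $\|(1-\chi_1)e_D\|\le Ce^{-\sigma/h}$.

Fill the well by adding to $V$ a large multiple of a cutoff equal to $1$ on $\{d\le-5\}$ and supported in $\{d<-4\}$. By (H3), (H4) and Lemma 5, the resulting scaled resolvent $\tilde R(z)$ is holomorphic and $O(1/h)$ in the disc. We have
$$u=(P_D-z)^{-1}\big(\chi_1f+[P,\chi_1]u\big)+\tilde R(z)\big((1-\chi_1)f-[P,\chi_1]u\big).$$
Since $e^{-\sigma/h}\ll\gamma$, this gives $\|u\|\le C\|f\|/\gamma$ on the circle. It follows that there
$$(P_\theta-z)^{-1}=(P_D-z)^{-1}\chi_1+\tilde R(z)(1-\chi_1)+O(h/\gamma).$$
Integrating over the circle gives $\Pi=(\cdot\,|e_D)e_D+O(h)$, so $\Pi$ has rank one. By symmetry it has the stated form, with $\nu_0=\pm\Pi e_D/\langle\Pi e_D,e_D\rangle^{1/2}$.

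Next take $\chi_2$ equal to $1$ on $\{d\ge3\}$ and supported in $\{d>2\}$, where $\phi=\sigma$. We have $\chi_2u=\tilde R(z)(\chi_2f+[P,\chi_2]u)$. Combining this with (10) for $\varphi=\phi$ gives
$$\|u\|_\phi\le\|u\|_{L^2(M_t)}+Ch^{-1}\|f\|_\phi+Ch\|u\|_\phi .$$
This proves (9). Since $\|e_D\|_\phi=1$, it also gives $\|\nu_0\|_\phi\le C$. ∎

Because $\mu$ is continuous, $\Pi(t)$ is locally given by a fixed contour. Thus $\lambda_0$, $\Pi$, $S$ and a continuous choice of $\nu_0$ are smooth in $t$.

## 3. Bounds on the formal solution

Assume (3), and write $\nu=\nu^{(N)}$ and $\lambda=\lambda^{(N)}$. We use Cauchy estimates, as in exponential adiabatic theorems [N, HJ].

**Lemma 7.** Let $c_0$ be small and $C_0$ large. Then $V,\nu,\lambda$ have $C^{2N+3}$ extensions to $I+[-\rho/4,\rho/4]$, with $V_t$ real and equal to $V_{\rm ext}$ for $|x|\ge R_0$, such that:

(i) The remainder $r_N=(\varepsilon D_t+P_\theta-\lambda)\nu$ satisfies $\|r_N\|\le C\gamma\kappa^{N+1}$. Also $\varepsilon^N\|\nu_N\|\le C\kappa^N$.

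(ii) $\frac12\le\|\chi\nu\|\le2$ and $\|(1-\chi)\nu\|+\|[H,\chi]\nu\|\le Ce^{-\sigma/h}$.

(iii) Let the constant $\mu_*$ be the value of $\mu$ at the point of $I$ nearest to $t$. For $0\le j\le2N+3$,
$$\|\partial_t^j\nu\|_{H_h^2}+\|\partial_t^j(W\nu)\|+\gamma^{-1}|\partial_t^j(\lambda-\mu_*)|\le Cj!\,(4/\rho)^j.$$

*Proof.* Fix $t_0\in I$, with its weight $\phi$. First replace $V_t$ by its Taylor polynomial of degree $3N+3$ at $t_0$, and let $t$ be complex with $|t-t_0|\le\rho$.

The perturbation of $P_\theta(t_0)$ is a multiplication operator of norm at most $c_0\gamma$, also for $\|\cdot\|_\phi$. By a Neumann series, (9) persists on the circle $|z-\mu(t_0)|=\gamma$. Hence $\Pi,\lambda_0,\nu_0$ are holomorphic in $t$, with
$$\|\nu_0(t)-\nu_0(t_0)\|_\phi\le Cc_0,\qquad|\lambda_0(t)-\mu(t_0)|<\gamma.$$
The maximum principle in $z$, applied to $(P_\theta-z)^{-1}(1-\Pi)$, gives $\|S\|_\phi\le C/\gamma$.

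Let $q=(2N+2)/\rho$, and let $x_j$ be the supremum of $\|\nu_j\|_\phi$ on $|t-t_0|\le\rho-j/q$. On that disc, Cauchy's estimate gives $\|D_t\nu_{j-1}\|_\phi+|\lambda_j|\le Cqx_{j-1}$. Since $x_0\asymp1$, (2) gives
$$x_j\le\frac{Cq}\gamma\sum_{l=1}^jx_{l-1}x_{j-l}.$$
This is the Catalan recursion, so $x_j\le x_0(4Cx_0q/\gamma)^j$. Consequently, on $|t-t_0|\le\rho/2$ and for $1\le j\le N$,
$$\varepsilon^j\|\nu_j\|_\phi\le C\tilde\kappa^j,\qquad \varepsilon^j|\lambda_j|\le C\gamma\tilde\kappa^j,\qquad\tilde\kappa=\frac{CN\varepsilon}{\gamma\rho}=\frac{C\kappa}{C_0}.$$
By construction,
$$r_N=\varepsilon^{N+1}D_t\nu_N-\sum_{j,l\le N<j+l}\varepsilon^{j+l}\lambda_j\nu_l .$$
So $\|r_N\|_\phi\le C\gamma N\tilde\kappa^{N+1}\le C\gamma\kappa^{N+1}$ for large $C_0$. This is (i).

On the same disc, $\nu$ and $P_\theta\nu=\lambda\nu+r_N-\varepsilon D_t\nu$ are bounded in $\|\cdot\|_\phi$. Elliptic regularity gives $\|\nu\|_{H_h^2}\le C$. It also gives the second part of (ii), since $\phi=\sigma$ near $\operatorname{supp}(1-\chi)$. The first part follows from $\nu=\pm e_D+O(h+c_0+\tilde\kappa)$. Cauchy's estimates give (iii) for $|t-t_0|\le\rho/4$.

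Now return to the original family. By (2), the $l$-th derivatives of $\nu_j$ and $\lambda_j$ at $t_0$ depend only on the derivatives of $V$ at $t_0$ of order at most $j+l$. So all the quantities in (i)–(iii) agree at $t_0$ with those of the polynomial family. Beyond an endpoint of $I$, use the polynomial family of that endpoint. ∎

## 4. From the scaled equation to $L^2$

From now on we use the fast time $\tau=t/\varepsilon$, write $D=D_\tau$, and regard all functions as functions of $\tau$. Thus $v:=a\nu$ satisfies $(D+P_\theta)v=ar_N$. Take $c_0\le\sigma/3$ and set
$$m=\ln(1/\eta)\ge1,\qquad k=\lceil m\rceil+2\le4m,\qquad\ell=Lm/h,$$
where $L$ is a large constant fixed below.

**Energy cutoff.** A $k$-fold convolution of a rescaled fixed bump gives $0\le g_k\in C_c^\infty(-\frac12,\frac12)$ with $\int g_k=1$ and $\|g_k^{(j)}\|_{L^1}\le(Ck)^j$ for $j\le k$. Convolve a fixed cutoff with a fixed small rescaling of $g_k$. This gives $\psi$, supported in $[E_-/2,2E_+]$ and equal to $1$ on $[3E_-/4,3E_+/2]$, with
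$$\|\psi\|_{C^2}\le C,\qquad|\psi^{(j)}|\le(Ck)^j\quad(j\le k).$$

Let $\Psi=\psi(-D)$. Its convolution kernel is bounded in $L^1$. Let $\mathcal R$ be convolution with
$$K(\tau)=\frac1{2\pi}\int e^{-iE\tau}\psi(E)(H_\theta-E)^{-1}dE,$$
so that $\mathcal R(D+H_\theta)=\Psi$. Lemma 5 gives $\|\partial_E^j(H_\theta-E)^{-1}\|\le j!(C/h)^{j+1}$. Integration by parts yields
$$\|K(\tau)\|\le\frac Ch\min\Big\{1,\ (h\tau)^{-2},\ \Big(\frac{Ck}{h|\tau|}\Big)^k\Big\}.$$
Fix $L\ge 1$ so that $Ck/(h\ell)\le1/e$. Write $\|\cdot\|_*$ for the sum of the $L^1$ and $L^\infty$ norms in $\tau$. Then
$$\|K\|_*\le Ch^{-2},\qquad\|1_{|\tau|\ge\ell}K\|_*\le Ch^{-2}\eta. \tag{11}$$
The kernel of $\Psi$ also satisfies (11).

**Slow variation.** We have $m\le(N+1)\ln(1/\kappa)\le(N+1)\kappa^{-1/2}$. Taking $C_0\ge48L$ therefore gives
$$\varepsilon\ell/\rho\le\kappa^{1/2}/24. \tag{12}$$
The operator $P$ is self-adjoint and $(D+P)\chi v=a(\chi r_N+[H,\chi]\nu)$. By Lemma 7,
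$$\big|\partial_\tau\ln\|\chi v\|\big|\le C(\gamma\eta+e^{-\sigma/h})\le C/\ell .$$
Since $\|\chi v\|\asymp|a|$, we get
$$|a(\tau)|\le C|a(\tau')|\qquad\text{for }|\tau-\tau'|\le5\ell. \tag{13}$$

**Time cutoff.** Fix a final time $\bar\tau\in I/\varepsilon$. Put
$$\vartheta_p=\ell^{-1}g_k(\cdot/\ell)*1_{[p\ell,(p+1)\ell]},\qquad \vartheta=\sum_{p=-2}^{\lceil\bar\tau/\ell\rceil+1}\vartheta_p .$$
Then $\vartheta=1$ on $[-\ell,\bar\tau+\ell]$. Its support lies in $J=[-3\ell,\bar\tau+4\ell]$, where Lemma 7 applies by (12). By (13),
$$\alpha:=\int_J|a|\le C\Big(\ell+\int_0^{\bar\tau}|a|\Big).$$

**Lemma 8.** For $f=\nu$ with the $H_h^2$ norm, and for $f=W\nu$ with the $L^2$ norm,
$$\|(1-\Psi)(\vartheta af)\|_*\le C\eta\alpha .$$

*Proof.* Fix $p$ and put $s=p\ell$. Let $\hat f$ and $\hat\lambda$ be the Taylor polynomials of degree $2N+2$ at $s$, and take $\mu_*$ at $s$. On $\operatorname{supp}\vartheta_p$ we have $|\tau-s|\le2\ell$. There, Lemma 7(iii) and (12) give
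$$\|f-\hat f\|+\gamma^{-1}|\lambda-\hat\lambda|\le C(\kappa^{1/2}/2)^{2N+3}\le C\eta/m.$$
Define the entire function
$$w(\tau)=a(s)\exp\Big(-i\int_s^\tau(\hat\lambda-\mu_*)\Big)\hat f(\tau).$$
Since $\gamma\ell\le Lm$, (13) shows that on $\operatorname{supp}\vartheta_p$,
$$\|af-e^{-i\mu_*(\tau-s)}w\|\le C\eta|a(s)|. \tag{14}$$

On the complex disc $|\tau-s|\le3\ell$, Lemma 7(iii) and (12) give $\|\hat f\|\le C$ and $|\hat\lambda-\mu_*|\le C\gamma$. Hence $\|w\|\le Ce^{Cm}|a(s)|$ there. Cauchy's estimates and the Leibniz rule now give
$$\|D^k(\vartheta_pw)\|\le Ce^{Cm}(Ck/\ell)^k|a(s)|\le(Ch)^k|a(s)|.$$

The multiplier $(1-\psi(\mu_*-\xi))\xi^{-k}$ vanishes for $|\xi|\le E_-/4$. Its $H^1(\mathbb R)$ norm is at most $C^k$, and hence so is the $L^1$ norm of its kernel. For small $h$ it follows that
$$\|(1-\Psi)(e^{-i\mu_*\tau}\vartheta_pw)\|_*\le(Ch)^k\ell|a(s)|\le\eta\,\ell|a(s)|.$$
Add the contribution of (14) and sum over $p$, using (13). ∎

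Define
$$F=-\vartheta[H,\chi]v,\qquad Y(\tau)=i\int_{-\infty}^\tau e^{-i(\tau-s)H}F(s)\,ds,\qquad U=\chi\vartheta v+Y,\qquad Z=\Psi U.$$
Then $(D+H)Y=F$. The vector $y_0:=Y(0)$ does not depend on $\bar\tau$, and
$$\|y_0\|\le C\ell e^{-\sigma/h}\le e^{-c_0/h}.$$
On $[0,\bar\tau]$, $U$ is exactly the approximation in (5). Let $u$ solve (1) with $u(0)=U(0)$. Note that $\|u\|\le3$.

**Proposition 9.** With norms taken over $[0,\bar\tau]$,
$$\|Z-U\|_{L^\infty}+\|1_B(Z-v)\|_*+\|(D+P)Z\|_*\le Ch^{-2}\eta\alpha. \tag{15}$$
Consequently, for a constant $C_2$ and every $\tau\in I/\varepsilon$,
$$\|u(\tau)-U(\tau)\|+\|u(\tau)-v(\tau)\|_{L^2(B)}\le C_2h^{-2}\eta\Big(\ell+\int_0^\tau|a|\Big). \tag{16}$$

*Proof.* The map $F\mapsto Y$ commutes with $\Psi$, and it has norm at most one from $L^1_\tau L^2_x$ to $L^\infty_\tau L^2_x$. So Lemma 8 gives $\|Z-U\|_{L^\infty}\le C\eta\alpha$.

Put
$$G=(D+P_\theta)(\vartheta v)=\vartheta ar_N+(D\vartheta)v.$$
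The first term has $L^1$ norm $O(\eta\alpha)$. The second has $L^1$ norm $O(\alpha)$ and is supported at distance at least $\ell$ from $[0,\bar\tau]$. By (11) and Young's inequality, on $[0,\bar\tau]$,
$$\|\mathcal R(1-\chi)G\|_*+\|\Psi\chi G\|_*\le Ch^{-2}\eta\alpha. \tag{17}$$

Since $(1-\chi)W=0$, we have $(D+H_\theta)(1-\chi)\vartheta v=F+(1-\chi)G$. Applying $\mathcal R$ gives
$$\Psi(1-\chi)\vartheta v=\mathcal RF+\mathcal R(1-\chi)G.$$
Also $1_B\mathcal RF=1_B\Psi Y$, because $F$ is supported in $B$. To see this, insert $e^{-\beta(\tau-s)}$ in the definition of $Y$. The corresponding Fourier multiplier is $(H-E-i\beta)^{-1}$. Apply (8) and let $\beta\downarrow0$. We obtain
$$1_B(Z-\vartheta v)=-1_B(1-\Psi)\vartheta v-1_B\mathcal R(1-\chi)G.$$
Lemma 8 and (17) now bound the second term of (15).

Finally, $(D+H)U=\chi G-W\vartheta v$. So $Z$ is smooth with values in $H^2$, and
$$(D+P)Z=\Psi\chi G+(1-\Psi)(W\vartheta v)+W(Z-\vartheta v).$$
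Each term has been estimated, since $W$ is supported in $B$. This proves (15). Duhamel's formula for the unitary propagator of (1) gives (16) at $\tau=\bar\tau$, which was arbitrary. ∎

We have $|a|\le2\|v\|_{L^2(B)}$ and $\|u\|\le3$. So (16) and Gronwall's inequality give
$$|a(\tau)|\le8e^2\qquad\text{as long as }\ C_2h^{-2}\eta(\ell+\tau)\le1. \tag{18}$$

## 5. Decay of the amplitude

A lower bound on $-\Im\lambda_0$, such as Burq's [B2], does not by itself make $a$ decay, because the corrections $\varepsilon^j\Im\lambda_j$ could be larger. We prove a space-time estimate instead. It adapts the spherical energy method of Datchev [D] (see also [GS, O]), treating time as a tangential variable.

**Lemma 10.** Let $P=-h^2\Delta+V(\tau,x)$, where $V$ is continuous and satisfies (H1) for $\tau\in\mathbb R$. Let $\mathcal E$ be a self-adjoint operator on $L^2(\mathbb R_\tau)$ with $E_*:=E_-/4\le\mathcal E\le3E_+$. For $w\in L^2(\mathbb R;H^2)$ and $T\ge R_B$,
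$$\|w\|_{L^2(\mathbb R\times B)}^2\le e^{C/h}\Big(T^{3/2}\|(P-\mathcal E)w\|_{L^2(\mathbb R^{1+n})}^2+T^{-1/2}\|w\|_{L^2(\mathbb R^{1+n})}^2\Big).$$

*Proof.* Let $r=|x|$. Choose $R_2\ge1$ so that $|V|+2r|\nabla V|\le E_*/4$ for $r\ge R_2$, and choose $K_0>0$ with $K_0^2\ge\sup(|V|+2r|\nabla V|)$. For $R_3>R_B$ large there is a smooth $\beta\ge0$ with
$$\beta=K_0r\ \text{ on }[0,R_2],\qquad(\beta^2)'\ge-E_*/2,\qquad\beta=0\ \text{ for }r\ge R_3.$$
Set $\varphi(r)=\int_0^r\beta(s)s^{-1}ds$. It is bounded. Since $\varphi'\ge0$ is smooth and constant near $0$ and near infinity, we have $|\varphi''|^2\le C\varphi'$.

Let $\omega=r^2$ for $r\le R_3$ and $\omega=R_3^{3/2}r^{1/2}$ for $r\ge R_3$. Then $\omega\le2r\omega'$. With $Q=\mathcal E-V+\varphi'^2$, our choices give
$$(\omega Q)'=\omega'(\mathcal E-V)-\omega\,\partial_rV+(\beta^2)'\ge\tfrac12E_*\omega'. \tag{19}$$

First let $w$ be smooth and compactly supported in $x$. Regard
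$$y=r^{(n-1)/2}e^{\varphi/h}w,\qquad f=r^{(n-1)/2}e^{\varphi/h}(P-\mathcal E)w$$
as functions of $r$ with values in $L^2(\mathbb R\times S^{n-1})$. Put $\Lambda=-\Delta_{S^{n-1}}+(n-1)(n-3)/4\ge-1/4$, with $\Lambda=0$ if $n=1$. Then
$$f=-h^2y''+2h\varphi'y'+h\varphi''y+h^2r^{-2}\Lambda y-Qy.$$
For $\mathcal F=\|hy'\|^2-h^2r^{-2}(\Lambda y|y)+(Qy|y)$, this gives
$$\begin{aligned}(\omega\mathcal F)'={}&(\omega'+4\omega\varphi'/h)\|hy'\|^2+((\omega Q)'y|y)+(2\omega/r-\omega')h^2r^{-2}(\Lambda y|y)\\&+2\omega\varphi''\Re(y|hy')-2h^{-1}\omega\,\Re(f|hy').\end{aligned}$$
The third term vanishes for $r<R_3$ and is at least $-h^2\omega'\|y\|^2$ for $r>R_3$. The fourth is at least $-4\omega\varphi'h^{-1}\|hy'\|^2-Ch\omega'\|y\|^2$. Also $\omega\mathcal F\to0$ as $r\to0$, in every dimension. Integrating, and using (19) and Cauchy–Schwarz, we get
$$\int\omega'(\|y\|^2+\|hy'\|^2)\,dr\le Ch^{-2}\int\frac{\omega^2}{\omega'}\|f\|^2dr\le Ch^{-2}\int\langle r\rangle^{3/2}\|f\|^2dr. \tag{20}$$

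Take $0\le\zeta\in C_c^\infty([0,R_3))$ equal to $1$ on $[0,R_B]$. Then $\int\zeta\|y\|^2=-\int r(\zeta\|y\|^2)'$, which is at most $C/h$ times the left side of (20). Hence
$$\|w\|_{L^2(\mathbb R\times B)}^2\le e^{C/h}\|\langle x\rangle^{3/4}(P-\mathcal E)w\|^2.$$
For general $w$, apply this by density to $\chi_0(x/T)w$. The commutator term has norm at most
$$CT^{-1}(\|w\|+\|h\nabla w\|)\le CT^{-1}(\|w\|+\|(P-\mathcal E)w\|).$$
The lemma follows. ∎

**Proof of Theorem 1.** Let $T=e^{C_3/h}\ge\ell$ with $C_3$ large. Suppose first that $\eta\le T^{-2}$ and $T\in I/\varepsilon$. We claim that
$$|a(\tau_1)|\le1/2\quad\text{for some }\tau_1\in[T/2,T]. \tag{21}$$

Apply §4 with $\bar\tau=T$. By (18), $\alpha\le CT$, so the right side of (15) is at most $Ch^{-2}T^{-1}\le T^{-1/2}$. By (16), $U$ and $Y$ are bounded on $[0,T]$. Outside this interval, $\|Y\|$ changes by at most $C\ell e^{-\sigma/h}$, and $\vartheta v$ is bounded by (13). Thus $\sup_{\mathbb R}\|Z\|\le C$.

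Let $\mathcal E=\Phi(-D)$, where $\Phi:\mathbb R\to[E_*,3E_+]$ is smooth, $\Phi(E)=E$ on $[E_-/2,2E_+]$, and $\Phi-E_-$ has compact support. Then $\mathcal EZ=-DZ$. Take a fixed nonzero $\zeta\in C_c^\infty(\frac12,1)$, and put $\zeta_T=\zeta(\cdot/T)$ and $w=\zeta_TZ$. Freeze $V$ outside $[0,T]$. We have
$$(P-\mathcal E)w=\zeta_T(D+P)Z-[\mathcal E,\zeta_T]Z.$$
The operator $\mathcal E-E_-$ is convolution with a fixed Schwartz function. So the commutator term has $L^2$ norm at most $C\|\zeta_T'\|_{L^2}\sup\|Z\|\le CT^{-1/2}$. Hence $\|(P-\mathcal E)w\|^2\le C/T$ and $\|w\|^2\le CT$. Lemma 10 gives
$$\|w\|_{L^2(\mathbb R\times B)}^2\le Ce^{C/h}T^{1/2}.$$
If (21) failed, (15) would give $\|Z(\tau)\|_{L^2(B)}\ge1/8$ on $[T/2,T]$, and the left side would be at least $cT$. This is impossible for large $C_3$, so (21) holds.

The hypotheses are unchanged if $I$ is replaced by its part after $\varepsilon\tau_1$. The functions $\nu$ and $\lambda$ stay the same there, and $a$ becomes $a/a(\tau_1)$. Iterate (21), and use (18) on each step, including a last incomplete one. Whenever $\eta\le T^{-2}$, we obtain
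$$|a(\tau)|\le C2^{-\tau/T},\qquad\int_{I/\varepsilon}|a|\le CT. \tag{22}$$

Take $C_1\ge2C_3$ large. Then (6) follows. Now let $\mathrm{Err}(t)\le1$. If $t/\varepsilon\le e^{C_1/h}$, insert (18) in (16). Otherwise $\eta\le e^{-C_1/h}$, and we insert (22). In both cases we obtain (4) and (5). ∎

## 6. Corollaries and sharpness

**Proof of Corollary 2.** Take $\rho=c_N\gamma$, so that $\kappa=C_N\varepsilon/\gamma^2$. Since $\gamma\ge e^{-o(1)/h}$, for small $h$ we have
$$\mathrm{Err}(t)\le e^{(2C_1+1)/h}\varepsilon^{N+1}.$$
The exponential factor is at most $\varepsilon^{-N_0}$, with $N_0$ independent of $N$. ∎

**Proof of Corollary 3.** Since $j!\le(3N+3)^{j-1}$ for $j\le3N+3$, the first condition in (3) holds with $\rho=c\min(\gamma,N^{1-s})$. Then
$$\kappa=\kappa_N:=C\max(N\varepsilon/\gamma^2,\ N^s\varepsilon/\gamma).$$
Let $X=\min(\gamma^2/\varepsilon,(\gamma/\varepsilon)^{1/s})$ and $N=\lfloor c'X\rfloor$, with $c'$ so small that $\kappa_N\le1/e$. The assumption on $\varepsilon$, with $c$ small, ensures $c'X\ge4C_1/h$. The first claim now follows from $\mathrm{Err}\le e^{2C_1/h}\eta$.

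For $j\le N$ we have $\kappa_j\le\min(1/e,Cj^s\varepsilon/\gamma^2)$. Lemma 7(i), applied at each order $j$, gives
$$\|\nu^{(N)}-\nu_0\|\le C\sum_{j=1}^N\kappa_j^j\le C\varepsilon/\gamma^2.$$
So the two initial data differ by $O(\varepsilon/\gamma^2+e^{-c/h})$. Unitarity gives (7). ∎

**Proof of Proposition 4(a).** The idea, due to Khalfin [K], is that semiboundedness forbids exactly exponential decay.

Here $u^{(N)}=e^{-i\lambda_0\tau}\nu_0$, and $\rho$ may be taken arbitrarily large. So (6) gives $\Gamma:=-\Im\lambda_0\ge e^{-C_1/h}$, and Lemma 6 gives $\Gamma\le h$. Choose a constant $E_1\ge0$ with $P+E_1\ge0$, and put
$$f(\tau)=\big(e^{-i\tau(P+E_1)}u(0)-e^{-i\tau(\lambda_0+E_1)}\nu_0\ \big|\ 1_B\nu_0\big).$$
This function is holomorphic in $\Im\tau<0$ and continuous up to the real axis.

Fix a large constant $X$. On the half-disc $\{|\tau|\le2X/\Gamma,\ \Im\tau\le0\}$ we have $|f|\le Ce^{2X}$. At $\tau_0=-X/\Gamma-i$ we have $|f|\ge ce^X-C\ge1$. By scaling and Hopf's lemma, the segment $[0,2X/\Gamma]$ has harmonic measure at least $c\Gamma$ at $\tau_0$. Subharmonicity of $\ln|f|$ then gives
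$$\sup_{\tau\ge0}|f|\ge e^{-C/\Gamma}.$$
For real $\tau\ge0$ we have $|f|\le2\|u-u^{(N)}\|_{L^2(B)}$, which proves (a). ∎

**Proof of Proposition 4(b).** We drive a Rabi oscillation. Let $n=1$ and $M_t=(-1,1)$. Choose an even $V\in C_c^\infty$ that equals $1+x^2+x^4$ on $[-2,2]$ and is non-trapping outside $M_t$ at energies near $1$. Take $w\in C_c^\infty(-\frac12,\frac12)$ real, with $|w|\le1$ and $w=x$ near $0$.

The harmonic approximation [DS, Chapter 4] gives, for the low Dirichlet eigenvalues and real normalized eigenfunctions,
$$\mu_j=1+(2j+1)h+\tfrac34(2j^2+2j+1)h^2+O(h^3),\qquad (we_0|e_1)\asymp h^{1/2}.$$
Put $\omega=\mu_1-\mu_0$. Then $\mu_2-(\mu_1+\omega)\sim3h^2$. For a small fixed $b_1>0$, let
$$\beta=e^{-b_1/h},\qquad V_t=V+\beta\cos(\omega t/\varepsilon)\,w.$$
Hypotheses (H1)–(H4) hold for the ground state, with $\delta=h$. Since $y^j/j!^s\le e^{sy^{1/s}}$, we have $\|\partial_t^jV_t\|_\infty\le j!^s$ whenever $\varepsilon\ge Ah^{1+s}$ with $A$ large.

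Let $\Omega=\beta(we_0|e_1)/2$ and
$$u_R=\cos(\Omega\tau)e^{-i\mu_0\tau}e_0-i\sin(\Omega\tau)e^{-i\mu_1\tau}e_1.$$
Write $P_D$ for the Dirichlet operator of $V$. The resonant terms cancel, and
$$(D+P_D+\beta\cos(\omega\tau)w)u_R=\beta\sum_{j=1}^4c_j(\Omega\tau)e^{-iE_j\tau}f_j.$$
Here the $c_j$ are fixed multiples of sine or cosine, and the pairs $(E_j,f_j)$ are
$$\big(\mu_1,\ we_0-(we_0|e_1)e_1\big),\quad\big(\mu_0,\ we_1-(we_1|e_0)e_0\big),\quad(\mu_0-\omega,\ we_0),\quad(\mu_1+\omega,\ we_1).$$
Each equation $(P_D-E_j)g_j=f_j$ has a solution of norm $O(h^{-2})$. Subtracting $\beta\sum c_je^{-iE_j\tau}g_j$ from $u_R$ reduces the residual to $O(\beta^2h^{-2})$.

By Agmon estimates, $e_0$, $e_1$ and the $g_j$ are $O(e^{-c/h})$ in $H_h^1$ near $\partial M_t$, with $c$ independent of $b_1$. So cutting off near $\partial M_t$ adds a residual $O(e^{-c/h})$. Take $b_1<c$. Over the time $\pi/(2\Omega)\asymp\beta^{-1}h^{-1/2}$, the total error is then $o(1)$.

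By Lemma 6, $\nu_0(t)=\pm e_0+o(1)$ for all $t$. At $\tau=\pi/(2\Omega)$, however, the solution starting from $1_B\nu_0(0)$ equals a unimodular multiple of $e_1$ up to $o(1)$. Its $L^2(B)$ distance from $\mathbb C\nu_0(t)$ is therefore $1-o(1)$. ∎
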